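\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\prindiv}{div}

\title{Asymptotics of stability thresholds via Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peng's theorem that the invariants $\alpha_m$ and $\delta_m$ of a big line bundle on a klt pair converge at the rate $O(1/m)$. The main step is a bound on $S_m(E)-S(E)$ that is uniform in the prime divisor $E$. It follows from a comparison between the number of sections of a divisor and its volume, proved by reduction modulo $p$. No valuation computing the thresholds is needed.
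\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\alpha$-invariant of Tian \cite{Tia87} and the $\delta$-invariant of Fujita--Odaka \cite{FO18} measure how singular the divisors attached to a line bundle $L$ can be. On a Fano variety they give criteria for K-stability. Each is the limit of a sequence of thresholds, $\alpha_m(L)$ or $\delta_m(L)$, whose $m$th term depends only on the linear system $|mL|$; see \cite{BJ20}.

Jin, Rubinstein and Tian asked how fast these sequences converge \cite[Problems 1.1 and 1.3]{JRT25}. For ample $L$, Blum and Jonsson had obtained the rate $O(1/m)$ for $\alpha_m$ \cite[Corollary 5.2]{BJ20}. For big $L$ on an $n$-fold, \cite{JRT25} obtains $O(m^{-1/n})$ for $\alpha_m$ and $O(1/m)$ for $\delta_m$, provided that a divisorial valuation computes the limit. Their lower bound on $\delta_m$ does not need this hypothesis. Peng then settled the general case.

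\begin{thm}[{\cite[Theorem 1.1]{Pen25}}]\label{thm:main}
Let $L$ be a big line bundle on a projective klt pair $(X,D)$. There is a constant $C>0$ such that
\[
|\alpha_m(L)-\alpha(L)|\leq \frac Cm \quad\text{and}\quad |\delta_m(L)-\delta(L)|\leq \frac Cm
\]
for every $m\geq 1$ with $H^0(X,mL)\neq 0$.
\end{thm}

The proof in \cite{Pen25} first produces a quasi-monomial valuation computing the threshold. This takes a uniform Fujita approximation based on multiplier ideals, a generic limit of filtrations, and Xu's theorem \cite{Xu20}, which rests on the boundedness of complements \cite{Bir19}. (Kim and Lee \cite{KL26} have since deduced the same existence statement over countable fields.) The proof then builds Newton--Okounkov bodies adapted to this valuation and applies the lattice point estimates of \cite{JRT25}.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these steps. There are two ingredients. The first is an estimate for the expected and maximal vanishing orders (Definition~\ref{defn:ST}) that holds for all divisors over $X$ at once. We write $A(E)$ for the log discrepancy of $E$.

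\begin{thm}\label{thm:uniform}
Let $L$ be a big line bundle on a projective klt pair $(X,D)$. There are constants $a,c>0$ such that, for every integer $m>a$ and every prime divisor $E$ over $X$,
\[
\Big(1-\frac cm\Big)S(E)-\frac{A(E)}m\leq S_m(E)\leq \Big(1+\frac cm\Big)S(E).
\]
The same inequalities hold with $T_m$ and $T$ in place of $S_m$ and $S$.
\end{thm}

The introduction of \cite{Pen25} suggests a uniform bound of this kind as a direct route to Theorem~\ref{thm:main}, and leaves it open. The new part is the lower bound on $S_m$. The upper bound corresponds to the unconditional half of \cite[Theorem 1.7]{JRT25}, and estimates for $T_m$ were obtained with multiplier ideals in \cite[Theorem 5.1]{BJ20} and \cite[Section 4.3]{Pen25}.

The second ingredient, from which we deduce the first, compares $h^0$ with the volume. It has no error term, so it can be applied on every birational model of $X$ with no loss of uniformity.

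\begin{thm}\label{thm:compare}
Let $\mu\colon Y\to X$ be a birational morphism of projective varieties of dimension $n$, with $Y$ smooth. Let $H$ be the pullback of a very ample divisor on $X$. Then every divisor $M$ on $Y$ satisfies
\begin{itemize}
\item[(a)] $n!\,h^0(Y,M)\leq \vol(M+nH)$;
\item[(b)] $\vol(M)\leq n!\,h^0(Y,K_Y+M+(n+1)H)$.
\end{itemize}
\end{thm}

\noindent\textbf{Strategy of proof.}
Take local coordinates $x_1,\dots,x_n$ on $Y$ that are ratios of sections of $H$, and consider the $k^n$ monomials $x^u$ with $0\leq u_i<k$.
\begin{itemize}
\item[(1)] Multiplying these monomials by the $k$th powers of a suitable basis of $H^0(Y,M)$ gives linearly independent sections. This proves Theorem~\ref{thm:compare}(a).
\item[(2)] In characteristic $p$, with $k=p$, the same monomials span the function field over its subfield of $p$th powers. With Serre duality, this proves Theorem~\ref{thm:compare}(b).
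\item[(3)] Apply Theorem~\ref{thm:compare} to divisors of the form $mL-tE$. The twists change $m$ by a bounded amount, and $K_Y$ changes $t$ by at most $A(E)$. Integrating in $t$ gives Theorem~\ref{thm:uniform}, and taking an infimum over $E$ gives Theorem~\ref{thm:main}.
\end{itemize}
We use no result of \cite{Pen25}, \cite{JRT25} or \cite{BJ20}. The existence of quasi-monomial minimizers is neither used nor reproved.

Several of the ideas have antecedents. Step (1) is Okounkov's count of leading exponents \cite{Oko96}, \cite{LM09}; other upper bounds for $h^0$ in terms of the volume are due to Yuan--Zhang \cite{YZ14} and Chen \cite{Che15}. In step (2) we compare a Frobenius pushforward with a free module up to torsion. This device comes from Hilbert--Kunz theory \cite{Mon83}, where Tucker used it to prove uniform convergence \cite{Tuc12}. More generally, Frobenius is a well-known substitute for vanishing theorems; see \cite{Pat16}. The shifts of $m$ and $t$ in step (3) are modelled on \cite[Section 5]{BJ20} and \cite[Section 4.3]{Pen25}. There they control volumes of auxiliary graded linear series, whereas here they control the dimensions that define $S_m$.

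\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:compare} proves Theorem~\ref{thm:compare}. Section~\ref{sec:asymptotics} proves Theorems~\ref{thm:uniform} and~\ref{thm:main}, and ends by extending them to the $\delta^\tau$-invariants of \cite{JRT25}.

\section{Preliminary results}\label{sec:prelim}

Varieties have dimension $n\geq1$ and are defined over $\bC$ unless another field is named. We usually denote a Cartier divisor and its pullback by the same letter.

\subsection{Volumes}
We need the following textbook facts about Cartier divisors on a projective variety $Y$; see \cite[Section 2.2 and Example 11.4.7]{Laz04}.
\begin{itemize}
\item The limit $\vol(M)=\lim_{k\to\infty} n!\,h^0(Y,kM)/k^n$ exists, and it is unchanged by birational pullback.
\item The volume extends to a continuous function on $N^1(Y)_\bR$. This function is homogeneous of degree $n$, is positive exactly on big classes, and does not decrease when an effective class is added.
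\item (Kodaira's lemma) If $B$ is big and $G$ is arbitrary, then $H^0(Y,kB+G)\neq0$ for all large $k$.
\end{itemize}

\subsection{Stability thresholds}
Let $(X,D)$ be a projective klt pair and $L$ a big line bundle on $X$. Put $R_m=H^0(X,mL)$ and $N_m=\dim R_m$.

A \emph{prime divisor over $X$} is a prime divisor $E$ on a smooth projective variety $Y$ with a birational morphism $\mu\colon Y\to X$. We choose canonical divisors with $\mu_*K_Y=K_X$. The log discrepancy
\[
A(E)=1+\coeff_E\big(K_Y-\mu^*(K_X+D)\big)
\]
is positive because $(X,D)$ is klt. For $t\in\bR$, put $\cF^tR_m=\{s\in R_m:\ord_E(s)\geq t\}$. This space is $R_m$ for $t\leq0$. Since $X$ is normal, it is $H^0(Y,mL-\lceil t\rceil E)$ for $t\geq 0$.

\begin{defn}\label{defn:ST}
For $m\geq 1$ with $R_m\neq0$, set
\begin{align*}
S_m(E)&=\frac1{mN_m}\int_0^\infty\dim\cF^tR_m\,dt, &
T_m(E)&=\frac1m\max\{t:\cF^tR_m\neq0\},\\
S(E)&=\frac1{\vol(L)}\int_0^\infty\vol(L-tE)\,dt, &
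T(E)&=\sup\{t:\vol(L-tE)>0\}.
\end{align*}
The \emph{thresholds} are the following infima over all prime divisors $E$ over $X$:
\begin{align*}
\delta_m(L)&=\inf_E\frac{A(E)}{S_m(E)}, & \alpha_m(L)&=\inf_E\frac{A(E)}{T_m(E)},\\
\delta(L)&=\inf_E\frac{A(E)}{S(E)}, & \alpha(L)&=\inf_E\frac{A(E)}{T(E)}.
\end{align*}
\end{defn}

We have $0<S(E)\leq T(E)<\infty$. We also have $T_m(E)\leq T(E)$, because the sum of a big class and an effective class is big. A nonzero section of the big line bundle $mL$ vanishes along some prime divisor, so all four thresholds are finite.

\begin{rem}
These are the usual invariants. Indeed, $\lct(X,D;\Gamma)=\inf_EA(E)/\ord_E(\Gamma)$ for an effective $\bQ$-Cartier divisor $\Gamma$. The maximum of $\ord_E$ on $\frac1m|mL|$ is $T_m(E)$. Its maximum on the divisors $\frac1{mN_m}\sum_i\prindiv(s_i)$, with $(s_i)$ a basis of $R_m$, is $S_m(E)$ and is attained by a basis adapted to $\cF$. So $\alpha_m(L)$ and $\delta_m(L)$ are the infima of the log canonical thresholds of these divisors. That $S$, $T$, $\delta$ and $\alpha$ are the limits of their finite level versions will follow from our estimates.
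\end{rem}

\section{Comparison of sections and volumes}\label{sec:compare}

In this section we prove Theorem~\ref{thm:compare}. Pick a point $y\in Y$ near which $\mu$ is an isomorphism. Since $|H|$ embeds a neighborhood of $y$, there are sections $h_0,\dots,h_n\in H^0(Y,H)$ such that $h_0(y)\neq0$ and the functions $x_i=h_i/h_0$, $1\leq i\leq n$, are local coordinates centered at $y$. For $k\geq1$ and $u\in I_k:=\{0,\dots,k-1\}^n$, set
\begin{equation}\label{eqn:sigma}
\sigma_u=h_0^{kn-u_1-\dots-u_n}h_1^{u_1}\cdots h_n^{u_n}=x^uh_0^{kn}.
\end{equation}
This is a global section of $knH$.

\subsection{Leading exponents}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(a)]
Trivialize $M$ near $y$, and trivialize $H$ by $h_0$. For a nonzero section $s$, let $\nu(s)\in\bN^n$ be the lexicographically smallest exponent in its Taylor series at $y$. Then $\nu$ is additive on products, and sections with distinct values of $\nu$ are linearly independent.

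By Gaussian elimination, $H^0(Y,M)$ has a basis $(s_i)$ with distinct values $\nu(s_i)$. The vectors $\nu(s_i^k\sigma_u)=k\nu(s_i)+u$, with $u\in I_k$, are then distinct too, by division with remainder. Hence
\[
k^n\,h^0(Y,M)\leq h^0(Y,k(M+nH)).
\]
Multiply by $n!/k^n$ and let $k\to\infty$.
\end{proof}

\subsection{Frobenius}

\begin{lem}\label{lem:frobenius}
Let $Z$ be a smooth projective variety of dimension $n$ over an algebraically closed field $\kappa$ of characteristic $p>0$, and let $M$ and $H$ be line bundles on $Z$. Suppose that $h_0,\dots,h_n\in H^0(Z,H)$ satisfy $h_0\neq0$ and $dx_1\wedge\dots\wedge dx_n\neq0$, where $x_i=h_i/h_0$. Then
\[
h^n(Z,-pM)\leq p^n\,h^n(Z,-M-nH).
\]
\end{lem}

\begin{proof}
Let $K$ be the function field of $Z$. The $dx_i$ form a basis of $\Omega_{K/\kappa}$, so the $x_i$ form a $p$-basis of $K$ over $\kappa$ \cite[Theorem 26.5]{Mat86}. As $\kappa$ is perfect, this means that the monomials $x^u$, $u\in I_p$, form a basis of $K$ over $K^p$.

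Let $F\colon Z\to Z$ be the absolute Frobenius, which is a finite morphism. Define $\sigma_u$ by \eqref{eqn:sigma} with $k=p$, and consider the $\cO_Z$-linear map
\[
\phi\colon\bigoplus_{u\in I_p}\cO_Z(-M-nH)\longrightarrow F_*\cO_Z(-pM),\qquad (g_u)\longmapsto\sum_u g_u^p\,\sigma_u .
\]
By the first paragraph, $\phi$ is bijective at the generic point. So $\phi$ is injective, and its cokernel is supported in dimension less than $n$. The cokernel therefore has no $H^n$, and $H^n(\phi)$ is surjective. The target of $H^n(\phi)$ is $H^n(Z,-pM)$ with scalars acting through their $p$th powers. Its dimension is $h^n(Z,-pM)$, since $\kappa$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(b)]
Spread out $Y$, $y$, $M$, $H$ and the $h_i$ over a finitely generated subring $\Lambda\subset\bC$. After inverting an element of $\Lambda$, we may assume that the family is smooth and projective with geometrically integral fibers, and that $h_0$ and $dx_1\wedge\dots\wedge dx_n$ are nonzero at the point $y$ of every fiber. By the semicontinuity theorem \cite[III.12.8]{Har77}, we may also assume that
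\[
h^n(Z,-M-nH)=h^n(Y,-M-nH)
\]
for every geometric fiber $Z$. This condition concerns a single line bundle, and $\Lambda$ is now fixed independently of $p$.

The image of $\Spec\Lambda\to\Spec\bZ$ is constructible and contains the generic point. So for every large prime $p$ there is a geometric fiber $Z$ of characteristic $p$. Cohomology can only jump up under specialization, so Lemma~\ref{lem:frobenius} gives
\[
h^n(Y,-pM)\leq h^n(Z,-pM)\leq p^n\,h^n(Z,-M-nH)=p^n\,h^n(Y,-M-nH).
\]
By Serre duality on $Y$, this says that
\[
h^0(Y,K_Y+pM)\leq p^n\,h^0(Y,K_Y+M+nH)\quad\text{for all large primes }p.
\]
Now apply this with $M+H$ in place of $M$. As $H$ is big, $K_Y+pH$ has a nonzero section for large $p$. Therefore
\[
h^0(Y,pM)\leq h^0(Y,K_Y+p(M+H))\leq p^n\,h^0(Y,K_Y+M+(n+1)H).
\]
Multiply by $n!/p^n$ and let $p\to\infty$.
\end{proof}

\section{Asymptotics of stability thresholds}\label{sec:asymptotics}

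Let $(X,D)$ be a projective klt pair of dimension $n$, and let $L$ be a big Cartier divisor on $X$. Fix a very ample divisor $H$ on $X$ with $H\geq K_X+D$; one exists in the class of any large multiple of an ample divisor. By Kodaira's lemma, fix an integer $a\geq1$ with
\[
H^0(X,aL-(n+2)H)\neq0 .
\]
These choices depend only on $(X,D)$ and $L$.

\subsection{Uniform approximation of $S$ and $T$}

\begin{prop}[{cf. \cite[Proposition 5.13]{BJ20}}]\label{prop:sandwich}
For every prime divisor $E$ over $X$, every integer $m>a$ and every real $t\geq0$, we have
\begin{align}
n!\dim\cF^tR_m&\leq\vol((m+a)L-tE),\label{eqn:upper}\\
n!\dim\cF^{t-A(E)}R_m&\geq\vol((m-a)L-tE).\label{eqn:lower}
\end{align}
\end{prop}

\begin{proof}
Let $E$ lie on the smooth model $\mu\colon Y\to X$. Theorem~\ref{thm:compare}(a) gives
\[
n!\dim\cF^tR_m\leq\vol(mL+nH-\lceil t\rceil E).
\]
This implies \eqref{eqn:upper}, since the class $aL-nH$ is effective.

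For \eqref{eqn:lower}, consider the divisors
\[
G=(m-a)L+(n+2)H\ \text{ on }X,\qquad B=K_Y-\mu^*H-\lfloor t\rfloor E\ \text{ on }Y.
\]
Theorem~\ref{thm:compare}(b) gives
\[
\vol((m-a)L-tE)\leq\vol((m-a)L-\lfloor t\rfloor E)\leq n!\,h^0(Y,\mu^*G+B).
\]
Since $H\geq K_X+D\geq K_X$, we have
\[
\mu_*B\leq0\qquad\text{and}\qquad\coeff_E(B)\leq A(E)-1-\lfloor t\rfloor<A(E)-t.
\]
Let $f$ be a nonzero rational function with $\prindiv_Y(f)+\mu^*G\geq-B$. Pushing forward to $X$ shows that $f$ is a section of $\cO_X(G)$. Taking coefficients along $E$ shows that this section has order greater than $t-A(E)$ along $E$. Hence multiplication by a nonzero section of $mL-G=aL-(n+2)H$ embeds $H^0(Y,\mu^*G+B)$ in $\cF^{t-A(E)}R_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
At $t=0$, Proposition~\ref{prop:sandwich} reads
\[
(m-a)^n\vol(L)\leq n!\,N_m\leq(m+a)^n\vol(L).
\]
In particular $N_m>0$. Put $\theta_m=\big(\frac{m+a}{m-a}\big)^n$ and $g(t)=\vol(L-tE)/\vol(L)$. Dividing \eqref{eqn:upper} and \eqref{eqn:lower} by $n!\,N_m$ and using homogeneity, we get, for $t\geq0$,
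\begin{equation}\label{eqn:normalized}
\frac{\dim\cF^tR_m}{N_m}\leq\theta_m\,g\Big(\frac t{m+a}\Big),\qquad
\frac{\dim\cF^{t-A(E)}R_m}{N_m}\geq\theta_m^{-1}\,g\Big(\frac t{m-a}\Big).
\end{equation}
Integrate over $t\geq0$. Since $\cF^{t-A(E)}R_m=R_m$ for $t\leq A(E)$, the result is
\begin{equation}\label{eqn:S}
mS_m(E)\leq\theta_m(m+a)S(E),\qquad mS_m(E)+A(E)\geq\theta_m^{-1}(m-a)S(E).
\end{equation}
Next, the right side of \eqref{eqn:lower} is positive for $0\leq t<(m-a)T(E)$, so $\cF^{t-A(E)}R_m\neq0$ for these $t$. Thus
\[
(m-a)T(E)-A(E)\leq mT_m(E)\leq mT(E).
\]
Finally, $\theta_m=1+O(1/m)$. So there is $c\geq a$, depending only on $n$ and $a$, such that $\theta_m(m+a)\leq m+c$ and $\theta_m^{-1}(m-a)\geq m-c$ for all integers $m>a$.
\end{proof}

\begin{rem}
The term $A(E)/m$ cannot be dropped. Take $X=\bP^2$, $D=0$, $L=\cO(1)$, and let $E$ be a smooth curve of degree $m+1$. Then $A(E)=1$ and $S_m(E)=0$, while $S(E)=\frac1{3(m+1)}$.
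\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}
Put $c'=c+\delta(L)+1$, and let $m\geq2c'$. The upper bound in Theorem~\ref{thm:uniform} gives
\[
\delta_m(L)\geq\Big(1+\frac cm\Big)^{-1}\delta(L)\geq\Big(1-\frac cm\Big)\delta(L).
\]
For the other direction, take any $E$ with $A(E)/S(E)\leq\delta(L)+1$. The lower bound in Theorem~\ref{thm:uniform} gives $S_m(E)\geq(1-c'/m)S(E)$, and hence
\[
\delta_m(L)\leq\frac{A(E)}{S_m(E)}\leq\Big(1+\frac{2c'}m\Big)\frac{A(E)}{S(E)}.
\]
Taking the infimum over these $E$ yields $\delta_m(L)\leq(1+2c'/m)\delta(L)$.

The same argument with $T$ in place of $S$ treats $\alpha_m(L)$. Finitely many $m$ with $R_m\neq0$ remain. Their thresholds are finite, so we cover them by enlarging $C$.
\end{proof}

\subsection{The $\delta^\tau$-invariants}

The argument also applies to the invariants of \cite{JRT25} that interpolate between $\alpha$ and $\delta$. For $1\leq k\leq N_m$ and $0<\tau\leq1$, and with $g$ as above, set
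\[
S_{m,k}(E)=\frac1m\int_0^\infty\min\Big\{1,\frac{\dim\cF^tR_m}k\Big\}dt,\qquad
S^\tau(E)=\int_0^\infty\min\Big\{1,\frac{g(t)}\tau\Big\}dt,
\]
and $S^0(E)=T(E)$. Thus $mS_{m,k}(E)$ is the mean of the $k$ largest jumping numbers of $\cF$ on $R_m$. Let $\delta_{m,k}(L)=\inf_EA(E)/S_{m,k}(E)$ and $\delta^\tau(L)=\inf_EA(E)/S^\tau(E)$.

\begin{thm}[{cf. \cite[Theorem 5.1]{Pen25}}]\label{thm:tau}
For all $m\geq 2c'$ and $1\leq k\leq N_m$, with $\rho=k/N_m$, we have
\[
\Big(1-\frac cm\Big)\delta^\rho(L)\leq\delta_{m,k}(L)\leq\Big(1+\frac{2c'}m\Big)\delta^\rho(L).
\]
\end{thm}

\begin{proof}
Apply the function $z\mapsto\min\{1,z/\rho\}$ to \eqref{eqn:normalized} before integrating. As $\theta_m\geq1$, this gives \eqref{eqn:S} with $S_{m,k}$ and $S^\rho$ in place of $S_m$ and $S$. Since $\delta^\rho(L)\leq\delta(L)$, the proof in Section~\ref{subsec:proof} applies with the same constants.
\end{proof}

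\begin{rem}
The function $\tau\mapsto S^\tau(E)$ is continuous on $[0,1]$. So the proof also shows that $S_{m,k_m}(E)\to S^\tau(E)$ whenever $k_m/N_m\to\tau$, which is how $S^\tau$ is defined in \cite{Pen25}. To recover the inequalities of \cite[Theorem 5.1]{Pen25} for large $m$, it remains to compare $\delta^\rho$ with $\delta^\tau$. For $\tau>0$, note that $S^\tau(E)$ is non-increasing in $\tau$ and $\tau S^\tau(E)$ is non-decreasing. Hence
\[
\min\{\rho/\tau,1\}\,\delta^\tau(L)\leq\delta^\rho(L)\leq\max\{\rho/\tau,1\}\,\delta^\tau(L).
\]
For $\tau=0$, note that $L-T(E)E$ is pseudoeffective, so $g(t)\geq(1-t/T(E))^n$ on $[0,T(E)]$. This gives $S^\rho(E)\geq(1-\rho^{1/n})T(E)$ and $S(E)\geq T(E)/(n+1)$. Hence
\[
\alpha(L)\leq\delta^\rho(L)\leq\alpha(L)+\rho^{1/n}\delta(L)\leq\big(1+(n+1)\rho^{1/n}\big)\alpha(L).
\]
\end{rem}

\end{document}
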